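\documentclass{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumerate}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SYT}{SYT}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title[Rook Tours and Modular Major Index]{Rook Tours and the Modular Major Index:\\
A Short Proof of Swanson's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Swanson determined which residues mod $n$ occur as major indices of standard Young
  tableaux of a given shape of size $n$, extending a theorem of Klyachko and settling a
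  conjecture of Sundaram. We give a short proof of the full classification. For each
  non-exceptional shape we write down one polytabloid which has a non-zero component in
  all $n$ eigenspaces of the long cycle. For most shapes it comes from a closed rook tour
  of the diagram. The proof needs no estimates, no induction, no Littlewood--Richardson
  rule, and no computer. It also shows that, over any commutative ring, the Specht modules
  of these shapes have a free summand when restricted to the group generated by the long
  cycle.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We use the standard language of Young tableaux and Specht modules, for which
\cite{sagan01} and \cite[Chapter~7]{ec2} are convenient references. Diagrams are drawn in
English notation, and $(i,j)$ is the cell in row $i$ and column $j$.

Fix $n \geq 1$ and a partition $\lambda \vdash n$, with conjugate $\lambda'$. An entry $i$
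of a standard tableau $T \in \SYT(\lambda)$ is a \emph{descent} if $i+1$ lies in a lower
row, and $\maj T$ is the sum of the descents. Our subject is the vanishing of the numbers
  \[ a_{\lambda, r} \coloneqq \#\{T \in \SYT(\lambda) : \maj T \equiv r \bmod n\},
     \qquad r \in \bZ/n. \]
Kra\'skiewicz and Weyman found their algebraic meaning. Let $S^\lambda$ be the complex
Specht module, let $\sigma \coloneqq (1\,2 \cdots n)$, and let
$\omega \coloneqq e^{2\pi i/n}$.

\begin{theorem}[\cite{kw01}; see also \cite{stembridge89}]
  \label{thm:kw}
  The multiplicity of $\omega^r$ as an eigenvalue of $\sigma$ on $S^\lambda$ is
  $a_{\lambda, r}$.
\end{theorem}

In these terms, Klyachko \cite{klyachko74} determined when $a_{\lambda,1} = 0$ in his study
of free Lie algebras, and Sundaram \cite{sundaram18} conjectured the answer for
$a_{\lambda,0}$. Swanson settled the question for all $r$. The purpose of this note is to
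give a simpler proof of his result.

\begin{theorem}[{Swanson \cite[Theorem~1.4]{swanson18}}]
  \label{thm:main}
  Let $\lambda \vdash n \geq 1$ and $r \in \bZ/n$. Put $\varepsilon \coloneqq 0$ for odd
  $n$ and $\varepsilon \coloneqq n/2$ for even $n$. Then $a_{\lambda, r} = 0$ if and only
  if $n > 1$ and one of the following holds:
  \begin{itemize}
    \item $\lambda = (n)$ and $r \neq 0$; or $\lambda = (1^n)$ and $r \neq \varepsilon$;
    \item $\lambda = (n-1, 1)$ and $r = 0$; or $\lambda = (2, 1^{n-2})$ and
      $r = \varepsilon$;
    \item $\lambda = (2,2)$ and $r \in \{1, 3\}$;
    \item $\lambda = (3,3)$ and $r \in \{2, 4\}$; or $\lambda = (2,2,2)$ and
      $r \in \{1, 5\}$.
  \end{itemize}
\end{theorem}

We call the shapes in this list \emph{exceptional}. Their major indices are easily written
down, so the substance of the theorem is that every other shape attains every residue.

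Several proofs are known. Swanson's combines a character formula with the Fomin--Lulov
bound \cite{fl95}, Stirling's approximation, and lower bounds for $\dim S^\lambda$. It
finishes with a computer check for $n \leq 33$ and a separate treatment of seven infinite
families. Yang and Staroletov \cite{ys21} obtained the result independently, also through
character estimates. Billey, Konvalinka, and Swanson \cite{bks20} deduced it from their
classification of the integers which occur as $\maj T$, proved by identifying patterns in
tableaux that allow the descent set to be changed in a controlled way. More recently,
Velmurugan \cite{velmurugan} gave a proof which passes from $n = mp$ to $m$, for $p$ prime,
using wreath products, Mackey's formula, and the Littlewood--Richardson rule. For $r=1$ there
are further proofs by Kov\'acs and St\"ohr \cite{ks06} and by Johnson \cite{johnson07}.
Several of these papers prove more than Theorem~\ref{thm:main}. In particular, we do not
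recover the equidistribution estimates of \cite{swanson18}.

We simply exhibit the eigenvectors. A \emph{filling} of $\lambda$ is a bijective labeling of
its cells by $\bZ/n = \{1, \ldots, n\}$, with no monotonicity required.

\begin{definition}
  Let $t$ be a filling. A residue $j \in \bZ/n$ is \emph{transversal} for $t$ if, whenever
  $x \neq y$ lie in the same column of $t$, the labels $x+j$ and $y+j$ lie in different rows
  of $t$. The residue $0$ is always transversal. We call $t$ \emph{rigid} if no other
  residue is.
\end{definition}

It takes a few lines (Lemma~\ref{lem:eigen}) to turn a rigid filling into an eigenvector of
$\sigma$ for each $n$th root of unity. Theorem~\ref{thm:main} then reduces to the following
statement, which we prove by three explicit constructions.

\begin{theorem}
  \label{thm:rigid}
  Every non-exceptional shape has a rigid filling.
\end{theorem}

The row-and-column argument in Lemma~\ref{lem:eigen} is the classical one underlying the
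theory of Young symmetrizers; see \cite[\S2.4]{sagan01}. Klyachko's proof for $r=1$, which
we have not been able to consult, may use a test of the same kind, and we claim no priority
for the lemma. Our contribution is Theorem~\ref{thm:rigid}, which we have not seen
elsewhere. It handles all residues at once, and the factorization of $n$ plays no role in
it.

Section~\ref{sec:background} recalls polytabloids and, for completeness, the usual proof of
Theorem~\ref{thm:kw}. Section~\ref{sec:proofs} contains the proofs of
Theorems~\ref{thm:rigid} and~\ref{thm:main}. Section~\ref{sec:free} records a consequence
for Specht modules over other rings.

\section{Background}
\label{sec:background}

The group $S_n$ acts on fillings by permuting labels, and $\sigma^j$ adds $j$ to every
label. The \emph{tabloid} $\{t\}$ of a filling $t$ records only which labels lie in which
row. Let $\Col(t) \subseteq S_n$ be the group of permutations which preserve each column of
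$t$. In the permutation module whose basis is the set of tabloids of shape $\lambda$, the
\emph{polytabloid} of $t$ is
  \[ e_t \coloneqq \sum_{\pi \in \Col(t)} \sgn(\pi)\, \{\pi t\}. \]
By definition, $S^\lambda$ is the submodule spanned by the $e_t$ as $t$ ranges over all
fillings of $\lambda$ \cite[\S2.3]{sagan01}. We write $\chi^\lambda$ for its character.

Beyond this definition we need only Theorem~\ref{thm:kw}. The following well-known
derivation uses two textbook identities, namely
\begin{align*}
  F(q) \coloneqq \sum_{T \in \SYT(\lambda)} q^{\maj T}
    &= s_\lambda(1, q, q^2, \ldots) \prod_{i=1}^n (1-q^i)
    && \text{\cite[7.19.11]{ec2}}, \\
  s_\lambda &= \sum_{\mu \vdash n} \frac{\chi^\lambda(\mu)}{z_\mu}\, p_\mu
    && \text{\cite[\S4.6]{sagan01}},
\end{align*}
where $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:kw}]
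  The two identities give
    \[ F(q) = \sum_{\mu \vdash n} \frac{\chi^\lambda(\mu)}{z_\mu} \cdot
       \frac{\prod_{i=1}^n (1-q^i)}{\prod_i (1-q^{\mu_i})}. \]
  Suppose $\omega^j$ has order $\ell$ and $n = \ell s$, so that $\sigma^j$ has cycle type
  $(\ell^s)$. At $q = \omega^j$, the numerator of the last fraction vanishes to order $s$.
  The denominator vanishes to smaller order unless $\mu = (\ell^s)$. For this $\mu$, the
  factors $1-q^i$ with $\ell \nmid i$ contribute $\ell^s$, and the quotients
  $(1-q^{a\ell})/(1-q^\ell)$ with $1 \leq a \leq s$ contribute $s!$. Since
  $z_\mu = \ell^s s!$, we get
    \[ \chi^\lambda(\sigma^j) = F(\omega^j) = \sum_{r \in \bZ/n} a_{\lambda, r}\, \omega^{rj}
       \qquad \text{for all } j. \]
  The theorem follows from the linear independence of the characters of $\bZ/n$.
\end{proof}

\section{Proof of the Main Results}
\label{sec:proofs}

We first explain how a rigid filling is used.

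\begin{lemma}
  \label{lem:eigen}
  Let $t$ be a rigid filling of $\lambda$. The coefficient of $\{t\}$ in $\sigma^j e_t$ is
  $1$ for $j = 0$ and is $0$ for every other $j \in \bZ/n$. Consequently, every $\omega^r$
  is an eigenvalue of $\sigma$ on $S^\lambda$.
\end{lemma}
\begin{proof}
  Only the identity preserves each row and each column of $t$, which gives the claim for
  $j = 0$. If $j \neq 0$, there are $x \neq y$ in one column of $t$ such that $x+j$ and
  $y+j$ lie in one row of $t$. For every $\pi \in \Col(t)$, the labels $x+j$ and $y+j$ lie
  in one column of $\sigma^j \pi t$, and hence in different rows of it. Thus
  $\{\sigma^j \pi t\} \neq \{t\}$, and $\{t\}$ does not occur in $\sigma^j e_t$.

  Now $v \coloneqq \sum_{j \in \bZ/n} \omega^{-rj} \sigma^j e_t \in S^\lambda$ satisfies
  $\sigma v = \omega^r v$. It is non-zero because $\{t\}$ occurs in it with coefficient $1$.
\end{proof}

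The main construction imitates the familiar Hamiltonian cycle in a grid which goes down one
side and snakes back up. We move like a rook which may pass over other cells.

\begin{lemma}
  \label{lem:tour}
  If $\lambda$ is neither a hook nor a rectangle with two rows or two columns, then
  $\lambda$ has a rigid filling.
\end{lemma}
\begin{proof}
  Let $k \coloneqq \lambda_1'$ and $p \coloneqq \lambda_2'$, so $2 \leq p \leq k$. Label the
  cells $1, \ldots, n$ in the order of the following tour; see Example~\ref{ex:tour}. Start
  at $(1,1)$ and visit the whole first column, in any order which ends at $(p,1)$. Visit the
  remaining cells of row $p$ in any order, move to the cell directly above, visit the
  remaining cells of that row in any order, and continue in this way until the first row is
  exhausted. Finally, return along the first row to $(1,1)$.

  For $x \in \bZ/n$, put $w_x \coloneqq \sH$ if $x$ and $x+1$ share a row and
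  $w_x \coloneqq \sV$ if they share a column. Exactly one of these holds for each $x$, and
    \[ w \coloneqq w_1 \cdots w_n
       = \sV^{k-1}\, \sH^{\lambda_p - 1}\,
         (\sV \sH^{\lambda_{p-1} - 2}) \cdots (\sV \sH^{\lambda_2 - 2})\,
         \sV \sH^{\lambda_1 - 1}, \]
  where there are $p-2$ factors in parentheses.

  Suppose $j \neq 0$ is transversal. If $w_x = \sV$, then $w_{x+j} \neq \sH$, so
  $w_{x+j} = \sV$. Translation by $j$ therefore permutes the positions of the $\sV$'s, and
  the cyclic word $w$ is invariant under rotation by $j$.

  Since $\lambda_1, \lambda_p \geq 2$, the initial $\sV^{k-1}$ is a maximal run in the cyclic
  word. The rotation carries it to a different maximal run $\sV^{k-1}$. But there are only
  $p - 1 \leq k-1$ other $\sV$'s. Hence $p = k$ and these $\sV$'s are consecutive, which
  means that $\lambda_i = 2$ for $1 < i < k$ and
    \[ w = \sV^{k-1}\, \sH^{\lambda_k - 1}\, \sV^{k-1}\, \sH^{\lambda_1 - 1}. \]
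  The rotation also carries the first run of $\sH$'s to the second, so
  $\lambda_k = \lambda_1$. Thus $\lambda$ is a rectangle, and either $k = 2$ or
  $\lambda_2 = 2$. This contradicts the hypothesis.
\end{proof}

\begin{example}
  \label{ex:tour}
  For $\lambda = (4,3,2,1)$ we have $k = 4$ and $p = 3$. One tour and its word are
    \[ \begin{array}{cccc}
         1 & 10 & 8 & 9 \\
         2 & 6 & 7 \\
         4 & 5 \\
         3
       \end{array}
       \qquad\qquad w = \sV\sV\sV\sH\sV\sH\sV\sH\sH\sH. \]
  The run $\sV\sV\sV$ occurs only once, so the filling is rigid.
\end{example}

Two families remain.

\begin{lemma}
  \label{lem:hook}
  If $2 \leq b \leq n-3$, then the hook $(n-b, 1^b)$ has a rigid filling.
\end{lemma}
\begin{proof}
  Put $b+2$ in the cell $(1,1)$, put $1, \ldots, b$ below it, and complete the first row
  arbitrarily. Let $K \coloneqq \{1, \ldots, b, b+2\}$ be the first column, and let $j$ be
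  transversal. At most one of the $b+1$ elements of $K+j$ lies in the first row, so $K+j$
  contains $1, \ldots, b$. That is, $K$ contains the cyclic interval
  $I \coloneqq \{1-j, \ldots, b-j\}$. Since $b+3 \leq n$, neither neighbor of $b+2$ lies in
  $K$. As $b \geq 2$, it follows that $b+2 \notin I$. Hence $I = \{1, \ldots, b\}$ and $j=0$.
\end{proof}

\begin{lemma}
  \label{lem:two_rows}
  If $m \geq 4$, then the rectangle $(m,m)$ has a rigid filling.
\end{lemma}
\begin{proof}
  Take the filling
    \[ \begin{array}{cccccc}
         2 & 4 & 5 & 6 & \cdots & m+2 \\
         1 & 3 & m+3 & m+4 & \cdots & 2m.
       \end{array} \]
  The labels $x$ and $x+1$ lie in different rows exactly when
  $x \in B \coloneqq \{1, 2, 3, m+2\}$. If $j$ is transversal, the first two columns give
  $1+j \in B$ and $3+j \in B$. So $3+j$ lies in both $B$ and $B + 2 = \{3, 4, 5, m+4\}$.
  Since $5 < m+2 < m+4 \leq 2m$, the only residue common to these sets is $3$. Hence $j = 0$.
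\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
  A residue $j$ is transversal for a filling if and only if $-j$ is transversal for its
  transpose, so transposition preserves rigidity. Lemmas~\ref{lem:tour}, \ref{lem:hook},
  and~\ref{lem:two_rows} therefore cover all shapes other than $(n-b, 1^b)$ with
  $b \in \{0, 1, n-2, n-1\}$, and $(m,m)$ or $(2^m)$ with $m \in \{2, 3\}$. These are the
  exceptional shapes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The case $n = 1$ is trivial, so let $n > 1$. If $\lambda$ is not exceptional, then
  $a_{\lambda, r} > 0$ for all $r$ by Theorem~\ref{thm:rigid}, Lemma~\ref{lem:eigen}, and
  Theorem~\ref{thm:kw}. For four of the exceptional shapes we list all standard tableaux by
  their second rows:
  \[ \begin{array}{c|c|c|c}
       \lambda & \text{second rows} & \text{major indices} & \text{missing residues} \\
       \hline
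       (n) & \varnothing & 0 & 1, \ldots, n-1 \\
       (n-1,1) & 2, \ldots, n & 1, \ldots, n-1 & 0 \\
       (2,2) & 34,\ 24 & 2,\ 4 & 1,\ 3 \\
       (3,3) & 456,\ 356,\ 346,\ 256,\ 246 & 3,\ 6,\ 7,\ 5,\ 9 & 2,\ 4
     \end{array} \]
  The other three are conjugates of these. Each $i \in \{1, \ldots, n-1\}$ is a descent of
  exactly one of $T$ and its transpose, and $\binom{n}{2} \equiv \varepsilon \bmod n$. So
  $r$ is missing for $\lambda$ exactly when $\varepsilon - r$ is missing for $\lambda'$. This
  gives the stated residues for $(1^n)$, $(2, 1^{n-2})$, and $(2,2,2)$.
\end{proof}

\section{Free Summands of Specht Modules}
\label{sec:free}

The coefficients in Lemma~\ref{lem:eigen} are $0$ and $1$, so the argument is not tied to
$\bC$. For a commutative ring $R$, let $S^\lambda_R$ be the $R$-span of the polytabloids of
shape $\lambda$, and let $C_n \coloneqq \langle \sigma \rangle$.

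\begin{corollary}
  \label{cor:free}
  For $\lambda \vdash n \geq 2$, the following conditions are equivalent:
  \begin{enumerate}[(i)]
    \item $\lambda$ has a rigid filling;
    \item for every commutative ring $R$, the restriction of $S^\lambda_R$ to $C_n$ has the
      group ring $RC_n$ as a direct summand;
    \item $a_{\lambda, r} > 0$ for all $r \in \bZ/n$;
    \item $\#\SYT(\lambda) \geq n$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Let $t$ be rigid, and let $\varphi(v)$ be the coefficient of $\{t\}$ in
  $v \in S^\lambda_R$. The map
    \[ S^\lambda_R \to RC_n, \qquad
       v \mapsto \sum_{j \in \bZ/n} \varphi(\sigma^{-j} v)\, \sigma^j \]
  is $RC_n$-linear, and it sends $e_t$ to $1$ by Lemma~\ref{lem:eigen}. It is thus a
  surjection onto a free module, so it splits, and (i) implies (ii). Taking $R = \bC$ and
  using Theorem~\ref{thm:kw} shows that (ii) implies (iii). Summing over $r$ shows that (iii)
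  implies (iv). By the table above, an exceptional shape has fewer than $n$ standard
  tableaux, so (iv) implies (i) by Theorem~\ref{thm:rigid}.
\end{proof}

Rigidity makes sense with the non-identity powers of any $g \in S_n$ in place of the
non-zero translations, and Lemma~\ref{lem:eigen} carries over. Staroletov \cite{staroletov}
has determined the eigenvalues of every permutation on every $S^\lambda$, by an induction
based on the Littlewood--Richardson rule. It is natural to ask how much of his theorem can be
reached by a single filling.

\begin{question}
  For which $g \in S_n$ and $\lambda \vdash n$ does $\lambda$ have a filling which is rigid
  with respect to the powers of $g$?
\end{question}

\begin{thebibliography}{BKS20}

\bibitem[BKS20]{bks20}
Sara~C. Billey, Matja\v{z} Konvalinka, and Joshua~P. Swanson.
\newblock Tableau posets and the fake degrees of coinvariant algebras.
\newblock {\em Adv. Math.}, 371:107252, 2020. arXiv:1809.07386.

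\bibitem[FL95]{fl95}
Sergey Fomin and Nathan Lulov.
\newblock On the number of rim hook tableaux.
\newblock {\em Zap. Nauchn. Sem. POMI}, 223:219--226, 1995.

\bibitem[Joh07]{johnson07}
Marianne Johnson.
\newblock Standard tableaux and {K}lyachko's theorem on {L}ie representations.
\newblock {\em J. Combin. Theory Ser. A}, 114(1):151--158, 2007.

\bibitem[Kly74]{klyachko74}
A.~A. Klyachko.
\newblock Lie elements in the tensor algebra.
\newblock {\em Siberian Math. J.}, 15(6):914--920, 1974.

\bibitem[KS06]{ks06}
L.~G. Kov\'acs and Ralph St\"ohr.
\newblock A combinatorial proof of {K}lyachko's theorem on {L}ie representations.
\newblock {\em J. Algebraic Combin.}, 23(3):225--230, 2006.

\bibitem[KW01]{kw01}
Witold Kra\'skiewicz and Jerzy Weyman.
\newblock Algebra of coinvariants and the action of a {C}oxeter element.
\newblock {\em Bayreuth. Math. Schr.}, 63:265--284, 2001.

\bibitem[Sag01]{sagan01}
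Bruce~E. Sagan.
\newblock {\em The symmetric group}.
\newblock Springer-Verlag, New York, second edition, 2001.

\bibitem[Sta99]{ec2}
Richard~P. Stanley.
\newblock {\em Enumerative combinatorics, {V}ol.~2}.
\newblock Cambridge University Press, Cambridge, 1999.

\bibitem[Sta25]{staroletov}
Alexey Staroletov.
\newblock On eigenvalues of permutations in irreducible representations of symmetric and
  alternating groups.
\newblock arXiv:2501.17571.

\bibitem[Ste89]{stembridge89}
John~R. Stembridge.
\newblock On the eigenvalues of representations of reflection groups and wreath products.
\newblock {\em Pacific J. Math.}, 140(2):353--396, 1989.

\bibitem[Sun18]{sundaram18}
Sheila Sundaram.
\newblock On conjugacy classes of {$S_n$} containing all irreducibles.
\newblock {\em Israel J. Math.}, 225:321--342, 2018.

\bibitem[Swa18]{swanson18}
Joshua~P. Swanson.
\newblock On the existence of tableaux with given modular major index.
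\newblock {\em Algebr. Comb.}, 1(1):3--21, 2018.

\bibitem[Vel24]{velmurugan}
Velmurugan S.
\newblock On minimal polynomials of elements in symmetric and alternating groups.
\newblock arXiv:2412.20894.

\bibitem[YS21]{ys21}
Nanying Yang and Alexey Staroletov.
\newblock The minimal polynomials of powers of cycles in the ordinary representations of
  symmetric and alternating groups.
\newblock {\em J. Algebra Appl.}, 20, 2021. arXiv:1911.06049.

\end{thebibliography}

\end{document}
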